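# Iterated Brownian motions and continua with random topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence of independent Brownian motions, each acting as the time of the preceding one, defines the random continuum of Kiss and Solecki. Casse and Curien showed that it is not the pseudo-arc and asked whether its topology is almost surely constant.

We answer this question in the negative. Any given nondegenerate continuum embeds in the Brownian continuum with probability zero. In particular, of two independent copies neither embeds in the other, and the Brownian continuum contains no arc and no pseudo-arc.

By means of the bilateral exponential law of the infinitely iterated Brownian motion, we also prove that the identity is almost surely the only continuous injection of the Brownian continuum into itself.

*Key words:* iterated Brownian motion, inverse limits, pseudo-arc, rigid continua, bilateral exponential law.

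## 1. Introduction

Compositions
$$W_{n,m}=B_n\circ B_{n+1}\circ\cdots\circ B_m,\qquad 1\le n\le m,\tag{1.1}$$
of independent two-sided Brownian motions have been investigated from several points of view, mostly in the case of two factors; see, for instance, Burdzy (1993).

Orsingher and Beghin (2009) observed that a Brownian time halves the order of a time-fractional diffusion equation, and that this operation can be repeated. They deduced that the density of $W_{1,n+1}(t)$ solves an equation of order $2^{-n}$ and that, for every $t>0$, the law of this variable tends to
$$\nu(dx)=e^{-2|x|}\,dx.\tag{1.2}$$
Their inner motions are reflected, which does not affect one-dimensional laws. For this limit see also Turban (2004).

Curien and Konstantopoulos (2014) proved that, for distinct nonzero $t_1,\dots,t_p$, the vector $(W_{1,n}(t_i))_{i\le p}$ converges in law to a sample of size $p$ from a random probability measure $\mu_\infty$. This measure does not depend on the $t_i$ and almost surely has a continuous density. Extensions are given in Casse and Marckert (2016).

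Kiss and Solecki (2021) showed that there are nondegenerate compact random intervals $I_n$ such that, for each nondegenerate compact interval $J\ni0$,
$$I_n=\lim_{m\to\infty}W_{n,m}(J)\qquad\text{a.s.}\tag{1.3}$$
They introduced the *Brownian continuum*
$$\mathcal C=\{x\in\mathbb R^{\mathbb N}:\ x_n\in I_n,\ x_n=B_n(x_{n+1})\text{ for all }n\}\tag{1.4}$$
and proved that it is indecomposable. Here a continuum is a nonempty compact connected metrizable space. It is indecomposable if it is not the union of two proper subcontinua, and chainable if it is an inverse limit of intervals.

The model is a probabilistic counterpart of a theorem of Bing (1951): in the sense of Baire category, almost all continua are homeomorphic to a single one, the pseudo-arc. This is the only nondegenerate chainable continuum all of whose subcontinua are indecomposable. Its homeomorphisms act transitively [Bing (1948)].

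Casse and Curien (2021) proved that $\mathcal C$ has a decomposable subcontinuum, so that it is not the pseudo-arc. They asked whether the topology of $\mathcal C$ is nevertheless almost surely constant. To our knowledge the question has remained open.

We show that the answer is negative. For every nondegenerate continuum $Z$,
$$\Pr\{Z\text{ embeds in }\mathcal C\}=0.\tag{1.5}$$
Hence, if $\mathcal C'$ is an independent copy of $\mathcal C$,
$$\Pr\{\mathcal C'\text{ embeds in }\mathcal C\}=0\tag{1.6}$$
(Theorem 4.2). We also obtain, in contrast with the homogeneity of the pseudo-arc, that
$$\Pr\{\text{the identity is the only embedding of }\mathcal C\text{ in }\mathcal C\}=1\tag{1.7}$$
(Theorem 5.2). A deterministic chainable continuum with strong rigidity properties was constructed by Andrews (1961).

We use the iteration of Orsingher and Beghin in two ways. First, read from the outer motion to the inner ones, the halving of exponents squares all lengths at each step. A pair of intervals with overlap $\zeta$ and span $\alpha$, inside an interval of size $\rho$, can be lifted through the next motion when $\rho\zeta/\alpha^2$ is large. This ratio is then squared as well, so the lifting can go on forever. Second, the limit law (1.2) yields a random point of $\mathcal C$ from which the continuum looks as it does from the origin.

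The idea of following overlapping intervals through the iteration is due to Casse and Curien. What we add is a class of pairs which are rare for $B_j$ but can be lifted through all the later motions. They act as labels that no continuous map can erase, and they allow the coordinate $x_{j+1}$ to be recovered from an approximation of $x_j$.

Throughout, $\pi_n(x)=x_n$, intervals are compact, $|J|$ is the length of $J$, and $[p,q]$ is the interval between $p$ and $q$ in either order. The letters $c,K$ denote positive absolute constants which may change from line to line, and "small" means below an absolute constant. For inverse limits and continua we refer to Nadler (1992), and for local times, excursions and Bessel processes to Revuz and Yor (1999).

## 2. Nearly monotone passages of a Brownian path

This section concerns a single two-sided Brownian motion $B$. We attach to many short time intervals a list of heights which identifies them. We first record a standard estimate.

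**Theorem 2.1.** *Let $\varepsilon$ be small and $\lambda=\log(1/\varepsilon)$. With probability at least $1-\varepsilon$, for all intervals $J\subset[-1/\varepsilon,1/\varepsilon]$ and all $w\ge\varepsilon$,*
$$|B(J)|\ge w\ \Rightarrow\ |J|\ge w^2/\lambda^2,\qquad\quad |B(J)|\le w\ \Rightarrow\ |J|\le\lambda^2w^2.\tag{2.1}$$

**Proof.** For a fixed $J$, the ratio $|B(J)|^2/|J|$ falls outside $[16\lambda^{-2},\lambda^2/16]$ with probability at most $Ke^{-c\lambda^2}$. Apply this to the at most $K\varepsilon^{-4}$ dyadic intervals which meet $[-1/\varepsilon,1/\varepsilon]$ and have length between $\varepsilon^3/4$ and $4/\varepsilon$.

Every $J$ contains a dyadic interval of length at least $|J|/4$ and is covered by two adjacent ones of length at most $2|J|$. Therefore $\lambda^{-2}|J|\le|B(J)|^2\le\lambda^2|J|$ whenever $|J|\ge\varepsilon^3$. Since $w^2/\lambda^2>\varepsilon^3$, this gives (2.1). ∎

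For small $\delta$ we put
$$\Lambda=\log\frac1\delta,\quad L=\lceil\Lambda\rceil,\quad \beta=\Lambda^{4/5},\quad Q=Q(\delta)=e^{\Lambda^{9/10}},\quad a=Q\delta,\quad R=\frac{Q^2\delta}{\Lambda^{11/10}}.\tag{2.2}$$
As $\delta\to0$, $Q$ grows faster than any power of $\Lambda$ or of $e^\beta$, and more slowly than any power of $1/\delta$.

A *hinge* is a strictly increasing or strictly decreasing quadruple $(p,q,r,s)$. Its *leaves* are $[p,r]$ and $[q,s]$, its *overlap* is $|r-q|$ and its *span* is $|s-p|$. A hinge $(p',q',r',s')$ is a *lift* of it by a continuous function $f$ if
$$f(p')=p,\quad f(s')=s,\quad f([p',r'])\subset[p,r],\quad f([q',s'])\subset[q,s].\tag{2.3}$$
In this case $f([p',s'])=[p,s]$ and $f([q',r'])\subset[q,r]$.

A *frame of type* $(\rho,\alpha,\zeta)$ is an interval of length $3\rho$ together with $L$ numbered hinges in its middle third, each of span at most $\alpha$ and overlap $\zeta$. The intervals $[3kR^2,3(k+1)R^2]$, $k\in\mathbb Z$, are called *windows*.

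**Theorem 2.2.** *For small $\delta$ there is a rule which declares a window $V$ good with probability at least $c$, and assigns to a good window heights $u_1,\dots,u_L$ and a frame on $V$, such that:*

*(i) $|B(V)|\le R$, and $|u_i-u_k|>4a$ for $i\ne k$;*

*(ii) the frame has type $(R^2,a^2/\beta,\beta\delta^2)$, and its $i$th hinge is a lift by $B$ of $(u_i-a,u_i-\delta,u_i+\delta,u_i+a)$.*

*The goodness of $V$, the frame and the numbers $u_i-B(\min V)$ depend only on the increments of $B$ over $V$.*

**Proof.** Divide the middle third of $V$ into $2L$ equal blocks. In each odd block place as many consecutive slots of length $a^2$ as possible. Their number is at least $Q^{7/4}$.

For a slot starting at time $t$, let $u=B(t)+a$. Call the slot successful if the following occur in turn:

1. $B$ first reaches $u$ at a time $q'\le t+a^2/(3\beta)$.
2. It stays within $\delta/2$ of $u$ until $r'=q'+\beta\delta^2$.
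3. It then reaches $u+a$ before $u-\delta$, at a time $s'\le r'+a^2/(3\beta)$.

If $p'$ is the last visit to $u-a$ before $q'$, then $(p',q',r',s')$ is a hinge as required in (ii).

Each of the first two steps has probability at least $e^{-K\beta}$. In the third, $u+a$ is reached before $u-\delta$ with probability at least $1/(4Q)$. Given this event, the distance from $u-\delta$ is a three-dimensional Bessel process, which meets the deadline with probability at least $e^{-K\beta}$. Thus the slots succeed independently with probability at least $Q^{-3/2}$. Outside an event of probability $L\exp(-Q^{1/4})$, every odd block has a successful slot.

Take $u_i$ and the $i$th hinge from the first successful slot of block $2i-1$. For $i<k$, the difference $u_k-u_i$ is the increment of $B$ over block $2k-2$ plus a term independent of that increment. Hence some pair of heights is within distance $4a$ with probability at most $KL^{5/2}a/R$, which tends to zero with $\delta$.

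Finally, $\Pr\{|B(V)|\le R\}$ is a positive constant by scaling. We call $V$ good if all odd blocks have a successful slot and (i) holds. ∎

A *clean passage* of a function $f$ at height $u$ is a time interval on which $f$ runs from one endpoint of $[u-a/2,u+a/2]$ to the other, stays in this interval, and does not cross $[u-3\delta,u+3\delta]$ in the opposite direction. This notion is invariant under time reversal.

An interval $J$ *matches* a good window $V$ *for* $f$ if $|f(J)|\le2R$ and $J$ contains a clean passage of $f$ at each of the $L$ heights of $V$.

**Theorem 2.3.** *Let $\delta$ be small, and consider only windows and intervals contained in $[-1/\delta,1/\delta]$.*

*(a) With probability at least $1-2\delta$, every interval which matches a good window $V$ for $B$ meets $V$.*

*(b) Let $B'$ be another two-sided Brownian motion and $U$ a random interval, possibly a point. Suppose that, given $B$, $U$ and $B'|_U$, the increments of $B'$ away from $U$ on each side are Brownian. Then, with probability at least $1-2\delta$, no interval disjoint from $U$ matches a good window of $B$ for $B'$.*

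**Proof.** Run a Brownian motion from any point of an interval of length $8R$ until it leaves that interval. An upward clean passage at $u$ contains the end of an upcrossing of $[u-a/2,u+3\delta]$, after which the path reaches $u+a/2$ before $u-3\delta$. By Doob's upcrossing inequality, the mean number of these upcrossings is at most $16R/a$. Each has the stated continuation with probability at most $12\delta/a$. Downward passages are symmetric, so a clean passage at $u$ has probability at most
$$KR\delta/a^2=K\Lambda^{-11/10}.\tag{2.4}$$

Clean passages at $L$ given heights more than $4a$ apart occupy disjoint time intervals. Sum over their possible orders and apply the strong Markov property at their completion times. The probability that all of them occur before the exit is then at most
$$L!\,(K\Lambda^{-11/10})^L\le(K\Lambda^{-1/10})^L\le\delta^{10}.\tag{2.5}$$

For (a), assume (2.1) with $\varepsilon=\delta$, and let $J$ match $V$ and lie to its right. Let $t$ be the last of the points $\max V+i\delta^2$, $i\ge0$, which does not exceed $\min J$. By (2.1), $B$ oscillates by less than $R$ on $[t,\min J]$. Hence the motion started at time $t$ makes all $L$ passages before leaving $[B(t)-4R,B(t)+4R]$.

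For fixed $V$ and $t$, the goodness of $V$ and the numbers $u_i-B(t)$ depend only on increments before $t$, so (2.5) applies. There are at most $K\delta^{-6}$ pairs $(V,t)$. Intervals to the left of $V$ are treated by time reversal.

For (b), argue in the same way with $B'$, starting the grids at the endpoints of $U$ and conditioning also on $B$. ∎

## 3. On the subcontinua generated by the iteration

We now carry the hinges of Section 2 through all the inner motions. A frame $V'$ is a *lift* of a frame $V$ by $f$ if $f(V')\subset V$ and each hinge of $V'$ is a lift of the hinge of $V$ with the same number.

**Theorem 3.1.** *There are absolute constants $c_0>0$ and $K_0\ge2$ with the following property. Let $V$ be a frame of type $(\rho,\alpha,\zeta)$ with*
$$\zeta\le\alpha/3,\qquad \rho\zeta/\alpha^2\ge K_0\log(2L),\tag{3.1}$$
*and let $X$ be a Brownian motion started at the centre of $V$. With probability at least $c_0$, the interval $[0,3\rho^2]$ carries a frame of type $(\rho^2,\alpha^2,\zeta^2)$ which is a lift of $V$ by $X$.*

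**Proof.** Let $A$ be the event that $X([0,3\rho^2])\subset V$ and that the local time gathered during $[\rho^2,2\rho^2]$ exceeds $c_1\rho$ at every point of the middle third of $V$. By scaling, $\Pr(A)$ does not depend on $\rho$. Local time is continuous, and positive in the interior of the range. We can therefore fix $c_0,c_1>0$ with $\Pr(A)\ge2c_0$.

Consider a hinge $(p,q,r,s)$ of $V$, increasing without loss of generality, and let $m=(q+r)/2$. An excursion from $p$, starting at time $p'$, is *useful* if the following occur in turn:

1. It first reaches $m$ at a time $q'\le p'+\alpha^2/3$.
2. It stays within $\zeta/4$ of $m$ until $r'=q'+\zeta^2$.
3. It then reaches $s$ before $q$, at a time $s'\le r'+\alpha^2/3$.

Then $(p',q',r',s')$ satisfies (2.3), with overlap $\zeta^2$ and span at most $\alpha^2$.

The Itô measure of the excursions reaching $m$ is at least $1/(2\alpha)$. The second step has constant probability. In the third, $s$ is reached before $q$ with probability at least $\zeta/(4\alpha)$. The conditioned paths in the first and third steps are three-dimensional Bessel processes run to a level at most $\alpha$, so each deadline is met with probability at least $c$. Useful excursions therefore have measure at least $c\zeta/\alpha^2$.

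Count local time from the instant $\rho^2$. The probability that, for some hinge, no useful excursion occurs before local time $c_1\rho$ is at most $L\exp(-c\rho\zeta/\alpha^2)$. This is at most $c_0$ if $K_0$ is large. On $A$, all these excursions lie in $[\rho^2,2\rho^2]$, and the proof is complete. ∎

**Remark 3.1.** Condition (3.1) is preserved when $\rho,\alpha,\zeta$ are squared. For small $\delta$ it holds for the frames of Theorem 2.2, since for them
$$\frac{\rho\zeta}{\alpha^2}=\beta^3\Big(\frac{R\delta}{a^2}\Big)^2=\Lambda^{1/5}.\tag{3.2}$$
The factor $\beta^3$ comes from travelling quickly outside the overlap and slowly inside it. It makes the ratio (3.2) large although the ratio (2.4) is small.

Let $G_j$ be the event that $B_n([-n-1,n+1])\subset[-n,n]$ for all $n\ge j$. These events increase with $j$, and $\Pr(G_j)\to1$ by the Borel–Cantelli lemma. By (1.3), on $G_j$ we have $I_n\subset[-n,n]$ for $n\ge j$.

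**Theorem 3.2.** *Let $\delta$ be small and $j+2\le1/\delta$. There is an event $H_j(\delta)\subset G_j$, with $\Pr(G_j\setminus H_j(\delta))\le K\delta$, on which the following hold.*

*(i) $B_j$ satisfies (2.1) with $\varepsilon=\delta$, and the conclusion of Theorem 2.3(a).*

*(ii) For every continuum $Y\subset\mathcal C$ with $|\pi_j(Y)|\ge Q^3\delta$ there is a good window $V\subset[-j-1,j+1]$ of $B_j$ which meets $\pi_{j+1}(Y)$ and has this property: if $\psi:Y\to\mathbb R$ and $f:\mathbb R\to\mathbb R$ are continuous and*
$$|f\circ\psi-\pi_j|\le\delta\quad\text{on }Y,\tag{3.3}$$
*then $\psi(Y)$ contains an interval which matches $V$ for $f$.*

**Proof.** Part (i) follows from Theorems 2.1 and 2.3. For (ii), define
$$D_{j+1}=R^2\Lambda^3,\qquad\lambda_n=\log(1/D_n),\qquad D_{n+1}=D_n^2\lambda_n^3\qquad(n>j).$$
For small $\delta$ we have $\sum_nD_n\le\delta$, $\ n+1\le1/D_n$ and $\lambda_{n+1}\le2\lambda_n$.

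We first construct finite families $\mathcal V_n$ of frames, depending only on $B_j,\dots,B_{n-1}$, such that
$$\text{every subinterval of }[-n,n]\text{ of length }D_n\text{ contains a frame of }\mathcal V_n.\tag{3.4}$$
Let $\mathcal V_{j+1}$ consist of the good windows of $B_j$ in $[-j-1,j+1]$. An interval of length $D_{j+1}$ contains at least $\Lambda^2$ consecutive windows. So (3.4) fails for $n=j+1$ with probability at most $\delta^{-3}e^{-c\Lambda^2}\le\delta$.

Suppose that $\mathcal V_n$ satisfies (3.4), and that its frames have a common type $(\rho_n,\alpha_n,\zeta_n)$ satisfying (3.1), with $\rho_n\le D_n$. Starting from $0$, fill each half of $[-n-1,n+1]$ with blocks of length $4D_n^2$, and read $B_n$ away from $0$.

If $B_n$ is in $[-n,n]$ at the start of a block, select a frame of $\mathcal V_n$ whose centre is within $D_n$ of its position. With conditional probability at least $c$, the motion reaches that centre within time $D_n^2$ and then, by Theorem 3.1, lifts the frame within a further time $3\rho_n^2$. In this case we put the lift in $\mathcal V_{n+1}$ and call the selected frame its *parent*.

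The new type is $(\rho_n^2,\alpha_n^2,\zeta_n^2)$, which meets the same requirements. An interval of length $D_{n+1}$ contains at least $\lambda_n^2$ consecutive blocks on one side of $0$. Hence the probability that $G_j$ occurs and (3.4) first fails at $n+1$ is at most $D_n^{-3}e^{-c\lambda_n^2}\le D_n$.

Let $H_j(\delta)$ be the part of $G_j$ where (i) holds and, for all $n>j$, (3.4) holds and $B_n$ satisfies (2.1) with $\varepsilon=D_n$. This event has the required probability.

Now take $Y$ as in (ii) and write $J_n=\pi_n(Y)$. Then $B_n(J_{n+1})=J_n$, and $Y$, being compact, is the inverse limit of the $J_n$. By (2.1),
$$|J_{j+1}|\ge Q^6\delta^2/\Lambda^2\ge D_{j+1}\lambda_{j+1}^6.$$
Likewise $|J_n|\ge D_n\lambda_n^6$ implies $|J_{n+1}|\ge D_n^2\lambda_n^{10}\ge D_{n+1}\lambda_{n+1}^6$. Thus every $J_n$, $n>j$, contains a frame of $\mathcal V_n$.

Call a frame of $\mathcal V_n$ *alive* if all its hinges lie in $J_n$. By (2.3), the parent of an alive frame is alive. König's lemma gives alive frames $V_n$, $n>j$, each the parent of the next. Put $V=V_{j+1}$ and
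$$Y_*=\{x\in Y:\ x_n\in V_n\text{ for all }n>j\}.$$
This is the inverse limit of the intervals $V_n\cap J_n$, hence a continuum. Moreover, $|\pi_j(Y_*)|\le|B_j(V)|\le R$.

Fix $i$ and let $u=u_i$ be the $i$th height of $V$. The inverse limits of the two leaves of the $i$th hinges are continua $A^-,A^+\subset Y_*$. They intersect, since both contain the inverse limit of the overlap intervals. By (2.3) and Theorem 2.2(ii),
$$u-a\in\pi_j(A^-)\subset[u-a,u+\delta],\qquad u+a\in\pi_j(A^+)\subset[u-\delta,u+a].\tag{3.5}$$

Assume (3.3). The intervals $\psi(A^-)$ and $\psi(A^+)$ share a point $t$. We have $f\le u+2\delta$ on the first and $f\ge u-2\delta$ on the second. By (3.5), we can choose $t^\pm\in\psi(A^\pm)$ nearest to $t$ with $f(t^\pm)=u\pm a/2$.

Since $t^-\notin\psi(A^+)$ and $t^+\notin\psi(A^-)$, these two points lie on opposite sides of $t$. Therefore $[t^-,t^+]$ is a clean passage at $u$. This holds for every $i$, and $|f(\psi(Y_*))|\le R+2\delta\le2R$. So $\psi(Y_*)$ matches $V$ for $f$. ∎

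As a consequence, the equation $B_j\circ\psi=\pi_j$ has essentially one approximate continuous solution.

**Corollary 3.1.** *Put $\delta^+=Q^7\delta^2$. On $H_j(\delta)$, let $Y\subset\mathcal C$ be a continuum with $|\pi_j(Y)|\ge Q^{100}\delta$. If $\psi:Y\to[-j-1,j+1]$ is continuous and $|B_j\circ\psi-\pi_j|\le\delta$ on $Y$, then*
$$|\psi-\pi_{j+1}|\le\delta^+\ \text{ on }Y,\qquad\quad|\pi_{j+1}(Y)|\ge Q(\delta^+)^{100}\delta^+.\tag{3.6}$$

**Proof.** Let $x\in Y$. There is a continuous increasing family of continua from $\{x\}$ to $Y$ (an order arc). It contains a continuum $Y_0\ni x$ with $|\pi_j(Y_0)|=Q^3\delta$.

Apply Theorem 3.2(ii) to $Y_0$, with $f=B_j$. The resulting window $V$ meets $\pi_{j+1}(Y_0)$, and by Theorem 2.3(a) it also meets $\psi(Y_0)$. Each of these two intervals has an image under $B_j$ of length at most $2Q^3\delta$. By (2.1),
$$|\psi(x)-x_{j+1}|\le8\Lambda^2Q^6\delta^2+3R^2\le\delta^+.$$

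Finally, $Q(\delta^+)\le Q^{1.9}$ because $2^{9/10}<1.9$. Hence (2.1) gives
$$|\pi_{j+1}(Y)|\ge Q^{200}\delta^2/\Lambda^2\ge Q^{197}\delta^2\ge Q(\delta^+)^{100}\delta^+.\qquad∎$$

## 4. The topological type of the Brownian continuum

Here we prove (1.5) and (1.6). In view of Section 5, we allow the test continuum to depend on a small part of the motions.

For $\varepsilon>0$ put $U_1=[-\varepsilon,\varepsilon]$. Let $U_{n+1}$ be the interval whose endpoints are the first times, on either side of $0$, at which $B_n$ hits the boundary of $U_n$. For $\varepsilon=0$ put $U_n=\{0\}$. In both cases $B_n(U_{n+1})\subset U_n$.

We call the restrictions $B_n|_{U_{n+1}}$ the *central pieces*. By the strong Markov property, the increments of the $B_n$ away from the $U_{n+1}$ are independent Brownian motions, independent of all the central pieces.

Events asserting the existence of an embedding are analytic, as one sees by coding the embedding by its compact graph. They are therefore universally measurable [Kechris (1995)].

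**Theorem 4.1.** *Fix $\varepsilon\ge0$. Let $Z\subset\mathbb R^{\mathbb N}$ be a nondegenerate continuum which is a Borel function of the central pieces. Almost surely, every embedding $h:Z\to\mathcal C$ satisfies $\pi_1h(Z)\cap U_1\ne\emptyset$.*

**Proof.** Write $\omega=(B_n)_{n\ge1}$, and call an embedding *exterior* if $\pi_1h(Z)\cap U_1=\emptyset$. Suppose that exterior embeddings exist with positive probability. Then, for some $N$ and $r>0$, the event
$$E_0=G_N\cap\{\text{there is an exterior }h\text{ with }|\pi_Nh(Z)|\ge r\}$$
has positive probability.

Choose a small $\delta_N$ with $N+2\le1/\delta_N$ and $Q(\delta_N)^{100}\delta_N\le r$, and put $\delta_{j+1}=\delta_j^+$. Then $j+2\le1/\delta_j$ for all $j\ge N$, and $\sum_j\delta_j\le2\delta_N$. By Theorem 3.2, we may take $\delta_N$ so small that
$$E_1=E_0\cap\bigcap_{j\ge N}H_j(\delta_j)$$
has positive probability.

Polynomials with rational coefficients in finitely many coordinates are countable in number, and they are uniformly dense among continuous functions on any compact subset of $\mathbb R^{\mathbb N}$. Hence there are one such polynomial $g$ and a Borel event $E\subset E_1$, with $\Pr(E)>0$, on which some exterior $h$ satisfies
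$$|\pi_Nh(Z)|\ge r,\qquad\quad|\pi_N\circ h-g|\le\delta_N/2\ \text{ on }Z.\tag{4.1}$$

Fix $k>N$. Construct $\omega'=(B_n')$ by keeping $B_1,\dots,B_{k-1}$ and all the central pieces, and resampling the increments of $B_n$ away from $U_{n+1}$ for $n\ge k$. Given the $\sigma$-field $\mathcal G$ generated by what is kept, $\omega$ and $\omega'$ are independent and equally distributed. Therefore
$$\Pr\{\omega\in E,\ \omega'\in E\}=\mathbb E\big[\Pr(E\mid\mathcal G)^2\big]\ge\Pr(E)^2.\tag{4.2}$$

Suppose that both belong to $E$. They have the same $Z$. Let $h,h'$ be the corresponding embeddings, and put $Y=h(Z)$ and $\varphi=h'\circ h^{-1}:Y\to\mathcal C(\omega')$. By (4.1), the inequalities
$$|\pi_j\circ\varphi-\pi_j|\le\delta_j\ \text{ on }Y,\qquad\quad|\pi_j(Y)|\ge Q(\delta_j)^{100}\delta_j\tag{4.3}$$
hold for $j=N$.

For $N\le j<k$, the map $\psi=\pi_{j+1}\circ\varphi$ takes values in $[-j-1,j+1]$, because $\omega'\in G_N$. It satisfies $B_j\circ\psi=\pi_j\circ\varphi$, because $B_j'=B_j$. By Corollary 3.1 and induction, (4.3) holds for $j=k$.

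Now apply Theorem 3.2(ii) at level $k$, with $f=B_k'$ and $\psi=\pi_{k+1}\circ\varphi$. The interval $\pi_{k+1}h'(Z)$ contains an interval which matches a good window of $B_k$ for $B'_k$. It is disjoint from $U_{k+1}$, since $x_{k+1}\in U_{k+1}$ implies $x_1\in U_1$, while $h'$ is exterior.

By Theorem 2.3(b), such a match has probability at most $2\delta_k$. So (4.2) gives $\Pr(E)^2\le2\delta_k$ for every $k>N$, which is impossible because $\delta_k\to0$. ∎

**Theorem 4.2.** *For every nondegenerate continuum $Z$, almost surely $Z$ does not embed in $\mathcal C$. Of two independent Brownian continua, almost surely neither embeds in the other. In particular, they are not homeomorphic.*

**Proof.** We may assume $Z\subset\mathbb R^{\mathbb N}$. By the boundary bumping theorem, there are countably many nondegenerate subcontinua $Z_i$ such that every nonempty open subset of $Z$ contains one of them.

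Almost surely no $B_n$ is constant on a nondegenerate interval, so $\pi_1$ is not constant on any nondegenerate subcontinuum of $\mathcal C$. If $h$ embeds $Z$ in $\mathcal C$, the open set $\{\pi_1\circ h\ne0\}$ is thus nonempty and contains some $Z_i$. By Theorem 4.1 with $\varepsilon=0$, this has probability zero for each $i$.

The second statement follows by conditioning on one of the two continua. ∎

**Remark 4.1.** Almost surely $\mathcal C$ contains no arc and no pseudo-arc. By Bing's characterization, *every* nondegenerate subcontinuum of $\mathcal C$ then contains a decomposable continuum. For $\mathcal C$ itself this is the theorem of Casse and Curien (2021).

**Remark 4.2.** Deleting the first coordinate is a homeomorphism from $\mathcal C$ onto the continuum of $(B_2,B_3,\dots)$. By ergodicity of the shift, every measurable real-valued topological invariant of $\mathcal C$ is almost surely constant. Two independent copies are therefore not homeomorphic, although any given invariant of this kind almost surely fails to distinguish them.

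## 5. The bilateral exponential law and the embeddings of $\mathcal C$ in itself

Theorem 4.1 will show that every embedding of $\mathcal C$ in itself fixes the origin $\mathbf 0=(0,0,\dots)$. The law (1.2) allows us to move the origin.

If $\eta$ has law $\nu$ and is independent of $B$, then
$$\mathbb Ee^{i\theta B(\eta)}=\mathbb Ee^{-\theta^2|\eta|/2}=\frac4{4+\theta^2},\tag{5.1}$$
so $B(\eta)$ again has law $\nu$. By Kolmogorov's extension theorem we can define, jointly with $\omega$, a sequence $\xi=(\xi_n)$ such that $\xi_n=B_n(\xi_{n+1})$, and $\xi_{n+1}$ has law $\nu$ and is independent of $B_1,\dots,B_n$.

**Theorem 5.1.** *The processes*
$$\widetilde B_n(t)=B_n(\xi_{n+1}+t)-\xi_n,\qquad n\ge1,\tag{5.2}$$
*are independent two-sided Brownian motions, and their continuum is almost surely $\mathcal C-\xi$. Almost surely, the conditional law of $\xi$ given $\omega$ has support $\mathcal C$.*

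**Proof.** For $n\le m$, given $\xi_{m+1}$ and $B_{n+1},\dots,B_m$, the process $\widetilde B_n$ is a two-sided Brownian motion. This proves the first claim.

The intervals (1.3) of the new sequence satisfy
$$\widetilde I_n+\xi_n=\lim_{m\to\infty}W_{n,m}(\xi_{m+1}+[-1,1]).$$
By Fatou's lemma $\liminf_m|\xi_m|<\infty$ almost surely. Since (1.3) holds simultaneously for all $J=[-M,M]$, $M\in\mathbb N$, we get $\widetilde I_n+\xi_n\subset I_n$. The lengths of these two intervals have the same law, so the intervals coincide almost surely. Hence the new continuum is $\mathcal C-\xi$, and in particular $\xi\in\mathcal C$.

Let $S\subset\mathcal C$ be the support of the conditional law of $\xi$. Then $S_n=\pi_n(S)$ is the support of the conditional law $\mu_n$ of $\xi_n$, and $B_n(S_{n+1})=S_n$. By martingale convergence, $\mu_n$ is the almost sure weak limit of the images of $\nu$ under $W_{n,m}$. Thus $(S_n,I_n)$ is a fixed function of $(B_n,B_{n+1},\dots)$.

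The theorem of Curien and Konstantopoulos quoted in Section 1, applied to independent times of law $\nu$, shows that $\mu_n$ and $\mu_\infty$ have the same moment measures, and hence the same law. So $\mu_n$ has a continuous density, and $S_n$ contains a nondegenerate interval.

Given $B_{n+1},B_{n+2},\dots$, fix such an interval in $S_{n+1}$. With positive probability it contains points where $B_n$ attains its maximum and its minimum over $I_{n+1}$, and then $S_n=I_n$.

The events $\{S_n=I_n\}$ therefore have a common positive probability, and they decrease with $n$. Their intersection is a tail event, so it has probability one. A compact subset of $\mathcal C$ which projects onto every $I_n$ equals $\mathcal C$. ∎

**Theorem 5.2.** *Almost surely, the identity is the only continuous injection of $\mathcal C$ into itself.*

**Proof.** For $0<\varepsilon\le1/2$, with the intervals $U_n$ of Section 4, define
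$$Z_\varepsilon=\{x\in\mathbb R^{\mathbb N}:\ x_n\in U_n,\ x_n=B_n(x_{n+1})\text{ for all }n\}.$$
This continuum contains $\mathbf 0$ and is a Borel function of the central pieces. Since $B_n$ sends endpoints of $U_{n+1}$ to endpoints of $U_n$, it also contains a sequence of endpoints. It is therefore nondegenerate.

The formula for mean exit times gives $\mathbb E(|U_{n+1}|\mid B_1,\dots,B_{n-1})\le|U_n|^2/2$. By Markov's inequality,
$$\Pr\{|U_{n+1}|>|U_n|/2\mid B_1,\dots,B_{n-1}\}\le|U_n|.$$
Hence, with probability at least $1-4\varepsilon$, the lengths are at least halved at every step. In that case $Z_\varepsilon\subset[-2\varepsilon,2\varepsilon]^{\mathbb N}$, and $Z_\varepsilon\subset\mathcal C$ by (1.3) with $J=[-1,1]$. By the Borel–Cantelli lemma, this almost surely holds for $\varepsilon=2^{-i}$ and all large $i$.

Let $\varphi:\mathcal C\to\mathcal C$ be a continuous injection. By Theorem 4.1, outside a null set which does not depend on $\varphi$, each of these $Z_\varepsilon$ contains a point $x$ with $|\pi_1\varphi(x)|\le\varepsilon$. These points tend to $\mathbf 0$, so $\pi_1\varphi(\mathbf 0)=0$. Applying this to the shifted sequences $(B_n,B_{n+1},\dots)$, as in Remark 4.2, we find that almost surely every such $\varphi$ fixes $\mathbf 0$.

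The same holds for the motions (5.2). By Theorem 5.1, almost surely every continuous injection of $\mathcal C$ into itself therefore fixes $\xi$. Thus, for almost every $\omega$, the closed set of points fixed by all these injections has full measure under the conditional law of $\xi$. It contains the support of that law, which is $\mathcal C$. ∎

**Remark 5.1.** The exceptional null set in Theorem 4.2 depends on $Z$, as it must. Our argument does not decide whether some nondegenerate proper subcontinuum of $\mathcal C$ can be homeomorphic to a subcontinuum of an independent copy.

## References

Andrews, J. J. (1961). A chainable continuum no two of whose nondegenerate subcontinua are homeomorphic. *Proc. Amer. Math. Soc.* **12** 333–334.

Bing, R. H. (1948). A homogeneous indecomposable plane continuum. *Duke Math. J.* **15** 729–742.

Bing, R. H. (1951). Concerning hereditarily indecomposable continua. *Pacific J. Math.* **1** 43–51.

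Burdzy, K. (1993). Some path properties of iterated Brownian motion. In *Seminar on Stochastic Processes, 1992* 67–87. Birkhäuser, Boston.

Casse, J. and Curien, N. (2021). Iterated Brownian motion ad libitum is not the pseudo-arc. *Confluentes Math.* **13** 35–42.

Casse, J. and Marckert, J.-F. (2016). Processes iterated ad libitum. *Stochastic Process. Appl.* **126** 3353–3376.

Curien, N. and Konstantopoulos, T. (2014). Iterating Brownian motions, ad libitum. *J. Theoret. Probab.* **27** 433–448.

Kechris, A. S. (1995). *Classical Descriptive Set Theory*. Springer, New York.

Kiss, V. and Solecki, S. (2021). Random continuum and Brownian motion. *Bull. Lond. Math. Soc.* **53** 1376–1389.

Nadler, S. B. (1992). *Continuum Theory: An Introduction*. Dekker, New York.

Orsingher, E. and Beghin, L. (2009). Fractional diffusion equations and processes with randomly varying time. *Ann. Probab.* **37** 206–249.

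Revuz, D. and Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.

Turban, L. (2004). Iterated random walk. *Europhys. Lett.* **65** 627–632.
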